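\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The critical SN system]{The critical Schr\"odinger-Newton system:\\ sharp threshold, uniqueness and resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the exact number of positive solutions of the critical Schr\"odinger-Newton system in a ball, for every $N\ge3$ and every value of the parameter $\lambda$. In the unit ball of $\R^3$ there is exactly one if $k_*^2<\lambda<\pi^2$, where $k_*=1.6886\ldots$ solves $\tan k=-5k$, and none otherwise. The threshold comes from a condition on two Robin functions. This condition gives a ground state in every three-dimensional domain but, unlike its analogue for the Brezis-Nirenberg problem, it is not always necessary. We also solve the resonance case for $N=5$ and, for $N=4$, in balls and at all eigenvalues of multiplicity at most four.
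\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded domain and let $p=2^*-1=\frac{N+2}{N-2}$. Our subject is the system
\begin{equation}\label{pb}\tag{$\mathcal{SN}$}
\begin{cases}
-\Delta u=\lambda u+|u|^{p-2}u\phi&\text{in }\Omega,\\
-\Delta\phi=|u|^{p}&\text{in }\Omega,\\
u=\phi=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
introduced by Azzollini and d'Avenia \cite{AD}. Eliminating $\phi$, one obtains a critical Choquard equation whose kernel is the Dirichlet Green function of $\Omega$. It is a nonlocal counterpart of the Brezis-Nirenberg problem
\begin{equation}\label{BN}
-\Delta u=\lambda u+|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}

Denote by $\sigma(-\Delta)$ the Dirichlet spectrum of $\Omega$ and by $\lambda_1$ its minimum. In a ball, \eqref{BN} has a positive solution exactly for $\lambda\in\,]\lambda_1/4,\lambda_1[$ if $N=3$, and for $\lambda\in\,]0,\lambda_1[$ if $N\ge4$ \cite{BN}. This solution is unique \cite{KL,Sr}. For $\lambda\ge\lambda_1$, sign changing solutions exist in every domain if $N\ge5$, and also if $N=4$ and $\lambda\notin\sigma(-\Delta)$ \cite{CFP,GR}. For $N=4$, Clapp and Weth \cite{CW} covered the eigenvalues of multiplicity at most four, and a result for all eigenvalues is stated in the recent preprint \cite{HLWW}.

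To our knowledge, the best results of this kind for \eqref{pb} are those of Azzollini, d'Avenia and Vaira. A solution is called \emph{positive} if both of its components are positive, and a \emph{ground state} if it has the least energy among nontrivial solutions.

\begin{proposition}[\cite{AD,ADV}]\label{known}
There is no positive solution of \eqref{pb} if $\lambda\ge\lambda_1$, or if $\lambda\le0$ and $\Omega$ is starshaped. Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $\Omega$ is a ball in $\R^3$, there is a positive ground state for $(\frac14+\frac2{5\pi^2})\lambda_1<\lambda<\lambda_1$, and no positive solution for $0<\lambda\le\lambda^*$, with a certain $\lambda^*\in\,]\frac1{16}\lambda_1,\frac9{64}\lambda_1[$;
\item if $N\ge4$, there is a positive ground state for $0<\lambda<\lambda_1$, and a sign changing solution for $\lambda>\lambda_1$, $\lambda\notin\sigma(-\Delta)$;
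\item if $N\ge6$, there is a sign changing solution for $\lambda\in\sigma(-\Delta)$.
\end{enumerate}
\end{proposition}

Our main result closes the gap in (i) and gives the exact number of positive solutions in a ball of any dimension. The function $-k\cot k$ increases from $-1$ to $+\infty$ on $]0,\pi[$. Let $k_*=1.6886\ldots$ be the point where it equals $\frac15$.

\begin{theorem}\label{Th1}
Let $\Omega$ be a ball in $\R^N$ and set
\[
\lambda_*=\frac{k_*^2}{\pi^2}\,\lambda_1\approx0.2889\,\lambda_1\ \text{ if }N=3,\qquad \lambda_*=0\ \text{ if }N\ge4 .
\]
\begin{enumerate}[label=(\roman*)]
\item Problem \eqref{pb} has a positive solution if and only if $\lambda_*<\lambda<\lambda_1$.
\item For such $\lambda$ the positive solution $(u_\lambda,\phi_\lambda)$ is unique. It is a radial ground state, nondegenerate in the class of radial functions, and $\max u_\lambda$ decreases strictly from $+\infty$ to $0$ as $\lambda$ goes from $\lambda_*$ to $\lambda_1$.
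\end{enumerate}
\end{theorem}

Both nonexistence and uniqueness rest on the pointwise inequality $\phi<u$. For nonexistence we combine it with a Pohozaev identity written in terms of the Green function. For uniqueness we show that two Wronskians associated with the linearized problem solve a cooperative system, and we use $\phi<u$ to construct a positive supersolution. We then pass from nondegeneracy to uniqueness by continuation, following a known scheme (see e.g.\ \cite{FL,FLZ}). Uniqueness for the subcritical Choquard equation in $\R^N$ has recently been treated in \cite{FLZ,XZZ}; those results do not cover \eqref{pb}.

To explain the number $\frac15$, let $N=3$ and $0\le\lambda<\lambda_1$. Write the Dirichlet Green function of $-\Delta-\lambda$ and its Robin function as
\[
G_\lambda(x,y)=\Gamma(x-y)+H_\lambda(x,y),\qquad \Gamma(x)=\frac1{4\pi|x|},\qquad m_\lambda(x)=H_\lambda(x,x).
\]
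Answering a question of Brezis \cite{Br}, Druet \cite{Dr} proved that the Sobolev quotient associated with \eqref{BN} has a minimizer if and only if $m_\lambda>0$ somewhere. Gao \cite{Gao} obtained the same criterion for critical Choquard equations with kernel $|x-y|^{-\alpha}$, $\alpha$ small. For \eqref{pb} the relevant function is $5m_\lambda+m_0$, and only one implication survives.

\begin{theorem}\label{Th2}
Let $N=3$.
\begin{enumerate}[label=(\roman*)]
\item If $0<\lambda<\lambda_1$ and $5m_\lambda+m_0>0$ at some point of $\Omega$, then \eqref{pb} has a positive ground state with energy less than $\frac25S^{3/2}$.
\item There are a smooth bounded domain $\Omega$ and $\lambda\in\,]0,\lambda_1[$ for which such a ground state exists although $\sup_\Omega(5m_\lambda+m_0)<0$.
\end{enumerate}
\end{theorem}

Finally we consider the two dimensions missing from (iii) of Proposition \ref{known}.

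\begin{theorem}\label{Th3}
Let $\lambda\in\sigma(-\Delta)$ and let $E$ be its eigenspace. Then \eqref{pb} has a sign changing solution if
\begin{enumerate}[label=(\roman*)]
\item $N=5$, or
\item $N=4$ and there are distinct points $x_1,x_2\in\Omega$ and $\kappa>0$ such that
\begin{equation}\label{par}
w(x_1)=\kappa\,w(x_2)\quad\text{for all }w\in E.
\end{equation}
\end{enumerate}
The condition in (ii) holds if $\dim E\le4$, and for every eigenvalue if $\Omega$ is a ball.
\end{theorem}

Thus \eqref{pb} has a nontrivial solution for all $\lambda>0$ in every domain if $N\ge5$. If $N=4$, the same is true in balls and in domains with simple spectrum, which are generic \cite{Uh}. We do not know whether \eqref{par} can be dropped for eigenvalues of multiplicity at least five. For $N=5$ we let the test function concentrate near the boundary, where the eigenfunctions are small. For $N=4$ we follow the idea of \cite{CW} of working up to twice the compactness level.

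Section \ref{S2} contains the preliminaries. In Section \ref{S3} we prove Theorem \ref{Th2} and (i) of Theorem \ref{Th1}. Uniqueness is proved in Section \ref{S4}, and Theorem \ref{Th3} in Section \ref{S5}.

\medskip
\noindent\textbf{Notations.} We write $|\cdot|_t$ for the $L^t$ norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ product, $\|u\|=|\nabla u|_2$ and $u^\pm=\max\{\pm u,0\}$. The ball of center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. Positive constants are denoted by $c,C$, and $S$ is the best Sobolev constant. The functions
\[
U_\e(x)=[N(N-2)]^{\frac{N-2}4}\Big(\frac{\e}{\e^2+|x|^2}\Big)^{\frac{N-2}2}
\]
satisfy $-\Delta U_\e=U_\e^p$ in $\R^N$ and $\int_{\R^N}U_\e^{2^*}=S^{N/2}$. We set $c_\infty=\frac2{N+2}S^{N/2}$.

\section{Preliminaries}\label{S2}

\subsection{The reduction method}
For $u\in L^{2^*}(\Omega)$ let $\phi_u\in H^1_0(\Omega)$ solve $-\Delta\phi_u=|u|^p$, and put
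\[
D(u)=\|\phi_u\|^2=\int_\Omega\phi_u|u|^p .
\]
The solutions of \eqref{pb} are the pairs $(u,\phi_u)$ with $u\in H^1_0(\Omega)$ a critical point of the energy
\[
I(u)=\frac12q(u)-\frac1{2p}D(u),\qquad q(u)=\|u\|^2-\lambda|u|_2^2 .
\]

\begin{lemma}\label{basic}
\begin{enumerate}[label=(\roman*)]
\item $D$ is convex on $L^{2^*}(\Omega)$, and $D(u+v)\ge D(u)+D(v)$ if $uv=0$.
\item For $u,\psi\in H^1_0(\Omega)$ we have $D(u)\ge2\int_\Omega\psi|u|^p-\|\psi\|^2$ and $|u|_{2^*}^{2^*}\le\|u\|\,\|\phi_u\|$.
\item Solutions of \eqref{pb} are of class $C^2(\overline\Omega)$. If $\lambda>0$, positive solutions satisfy $\phi<u$ in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $\int\psi|u|^p=\int\nabla\psi\cdot\nabla\phi_u$ gives (ii). Since $\phi_u\ge0$, it also shows that $\sqrt{D(u)}$ is the supremum of the convex functionals $\int\psi|u|^p$ over $\psi\ge0$, $\|\psi\|\le1$. If $uv=0$, then $\phi_{u+v}=\phi_u+\phi_v$. This proves (i).

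For a solution, Kato's inequality shows that $z=|u|+\phi$ satisfies $-\Delta z\le(|\lambda|+|u|^{p-1})z$, where $|u|^{p-1}\in L^{N/2}$. The Brezis-Kato iteration gives $z\in L^t$ for all $t<\infty$, and elliptic regularity applies. If $u>0$ and $\lambda>0$, then
\[
-\Delta(u-\phi)+u^{p-1}(u-\phi)=\lambda u>0,
\]
so $u>\phi$ by the maximum principle.
\end{proof}

\subsection{The Palais-Smale condition}
The following facts are contained in \cite[Lemma 2.2]{ADV} and its proof.

\begin{lemma}\label{PS}
Palais-Smale (PS) sequences of $I$ are bounded and their weak limit points are critical points of $I$. The PS condition holds at every level below $c_\infty$.
\end{lemma}

If $0<\lambda<\lambda_1$, the mountain pass level of $I$ is $\inf_{u\ne0}\max_{t>0}I(tu)$. When it is below $c_\infty$ it is attained, and replacing a minimizer by its absolute value gives a positive ground state. For $N=3$ we have $\max_{t>0}I(tu)=\frac25(q(u)^5/D(u))^{1/4}$. Hence a positive ground state with energy below $c_\infty$ exists as soon as
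\begin{equation}\label{crit}
q(u)^5<S^6D(u)\quad\text{for some }u\in H^1_0(\Omega).
\end{equation}

For $N=4$ we need information up to the level $2c_\infty$.

\begin{lemma}\label{PS4}
Let $N=4$ and suppose that $0$ is the only critical point of $I$. If $(u_n)$ is a PS sequence at a level $c\in\,]0,2c_\infty[$, then $c=c_\infty$ and $\big||u_n^+|_4-|u_n^-|_4\big|\to\sqrt S$.
\end{lemma}

\begin{proof}
It suffices to argue along subsequences. Put $\phi_n=\phi_{u_n}$. By Lemma \ref{PS}, $u_n\rightharpoonup0$. Hence $u_n\to0$ in $L^2$, and both $\|u_n\|^2$ and $\|\phi_n\|^2$ tend to $3c\in\,]0,2S^2[$. Lemma \ref{basic} gives $|u_n|_4^4\le3c+o(1)$. After a change of sign we may therefore assume $\limsup|u_n^-|_4^2<S$. Now
\[
-\Delta(\phi_n-u_n)=-|u_n|u_n(\phi_n-u_n)+o(1)\quad\text{in }H^{-1}(\Omega),
\]
so that $\|\phi_n-u_n\|^2\le S^{-1}|u_n^-|_4^2\|\phi_n-u_n\|^2+o(1)$. Thus $\phi_n-u_n\to0$ in $H^1_0(\Omega)$, and $|u_n^-|_4\to0$.

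It follows that $\phi_n\ge0$, $\phi_n\rightharpoonup0$ and $-\Delta\phi_n-\phi_n^3\to0$ in $H^{-1}(\Omega)$. By Struwe's theorem \cite{St}, such a sequence is asymptotically a sum of translates of functions $U_\e$, and $\lim\|\phi_n\|^2$ is an integer multiple of $S^2$. Hence $3c=S^2$ and $|u_n^+|_4^4\to S^2$.
\end{proof}

\section{The dimension $N=3$: positive solutions}\label{S3}

When $\Omega$ is a ball we may assume by scaling that $\Omega=B_1$. In this case all positive solutions are radial, in every dimension, by the moving plane argument of \cite[Lemma 3.1]{ADV}. For $N=3$ we have $\lambda_1(B_1)=\pi^2$. In view of Proposition \ref{known}, part (i) of Theorem \ref{Th1} needs a proof only for $N=3$ and $\lambda=k^2$, $0<k<\pi$.

\subsection{An existence result}
As in the local problem \cite{Br}, we build test functions from Green functions. Here we use one for each equation.

\begin{proof}[Proof of (i) of Theorem \ref{Th2}]
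Assume that $5m_\lambda(0)+m_0(0)>0$ and $\overline{B_d}\subset\Omega$. Let $f=U_\e^5\mathbf 1_{B_d}$ and $\tau=\int f$, so that $\tau$ is of order $\sqrt\e$. Define positive functions $u,\psi\in H^1_0(\Omega)$ by
\[
-\Delta u-\lambda u=f,\qquad-\Delta\psi=f.
\]
We have $\Gamma*f=U_\e+O(\e^{5/2})$ uniformly. For $\nu\in\{0,\lambda\}$, the function $H_\nu$ is bounded on $\Omega\times B_d$ and continuous at $(0,0)$. Therefore
\[
u=U_\e+\tau h_\lambda,\qquad\psi=U_\e+\tau h_0,
\]
where $h_\nu$ is bounded in $\Omega$ uniformly in $\e$, and both $\int fh_\nu$ and $\int_\Omega U_\e^5h_\nu$ equal $\tau m_\nu(0)+o(\tau)$. Consequently
\[
q(u)=\int fu=S^{3/2}+\tau^2m_\lambda(0)+o(\e),\qquad
\|\psi\|^2=\int f\psi=S^{3/2}+\tau^2m_0(0)+o(\e).
\]
By convexity, and since $\int U_\e^4=O(\e)$,
\[
\int_\Omega\psi u^5\ge\int_\Omega(U_\e+\tau h_0)(U_\e^5+5\tau U_\e^4h_\lambda)
=S^{3/2}+\tau^2\big(m_0(0)+5m_\lambda(0)\big)+o(\e).
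\]
Lemma \ref{basic} now gives $D(u)\ge S^{3/2}+\tau^2(m_0(0)+10m_\lambda(0))+o(\e)$. Hence
\[
\frac{q(u)^5}{D(u)}\le S^6\Big(1-S^{-3/2}\tau^2\big(5m_\lambda(0)+m_0(0)\big)+o(\e)\Big),
\]
and \eqref{crit} holds for small $\e$.
\end{proof}

In the unit ball, $G_{k^2}(0,y)=\frac{\sin(k(1-|y|))}{4\pi|y|\sin k}$ and $G_0(0,y)=\frac{1-|y|}{4\pi|y|}$. Thus
\[
4\pi\big(5m_{k^2}(0)+m_0(0)\big)=-5k\cot k-1,
\]
and a positive ground state exists for $k_*<k<\pi$.

\subsection{A nonexistence result}

\begin{proof}[Proof of (i) of Theorem \ref{Th1} completed]
Suppose that $(u,\phi)$ is a positive solution in $B_1$ with $0<k\le k_*$. The functions $v=ru$ and $w=r\phi$ vanish at $r=0$ and $r=1$, and
\[
-v''-k^2v=F:=\frac{wv^4}{r^4},\qquad -w''=\frac{v^5}{r^4}.
\]
We have
\[
5F\,(2rv'-v)-w''(2rw'-w)=2\Big(\frac{wv^5}{r^3}\Big)',\qquad w''(2rw'-w)=(rw'^2-ww')'.
\]
Since $w'(1)=\phi'(1)=-\int_0^1r^2u^5\,dr$, integration gives
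\begin{equation}\label{poh}
5\int_0^1F\,(2rv'-v)\,dr=\Big(\int_0^1r^2u^5\,dr\Big)^2 .
\end{equation}
On the other hand, $v(r)=\int_0^1g(r,s)F(s)\,ds$, where $g$ is symmetric and
\[
g(r,s)=\frac{\sin(kr)\sin(k(1-s))}{k\sin k}\quad\text{for }r\le s.
\]
By symmetry,
\[
\int_0^1F\,(2rv'-v)\,dr=\int_0^1\!\!\int_0^1K(r,s)F(r)F(s)\,dr\,ds,\qquad K=r\partial_rg+s\partial_sg-g.
\]
Recall that $t\cos t\le\sin t\le t$ on $[0,\pi]$ and that $\cos(k(1-s))\ge\cos k$. For $r<s$ we obtain
\begin{align*}
K(r,s)&=\frac{(kr\cos(kr)-\sin(kr))\sin(k(1-s))-ks\sin(kr)\cos(k(1-s))}{k\sin k}\\
&\le-s\sin(kr)\cot k\le rs\max\{0,-k\cot k\}\le\frac{rs}5 .
\end{align*}
The same bound holds for $r>s$, as $K$ is symmetric. Since $F>0$ and $\phi<u$,
\[
5\int_0^1F\,(2rv'-v)\,dr\le\Big(\int_0^1r^2\phi u^4\,dr\Big)^2<\Big(\int_0^1r^2u^5\,dr\Big)^2,
\]
which contradicts \eqref{poh}.
\end{proof}

\subsection{A counterexample in perforated domains}

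\begin{proof}[Proof of (ii) of Theorem \ref{Th2}]
Fix a large $\mu$ and put $\delta=\mu^{-1/3}$, $\lambda=\mu+\pi^2-\delta$. Below, constants do not depend on $\mu$, and $o(1)$ refers to $n\to\infty$ with $\mu$ fixed.

Let $\Omega_n$ be obtained from $B_1$ by removing the closed balls of radius $\mu/(4\pi n^3)$ centered at the points of $\frac1n\mathbb Z^3\cap B_{1-1/n}$. We extend its Green functions $G^n_\nu$ by zero and identify them with operators on $L^2(B_1)$. By the theorem of Cioranescu and Murat \cite{CM}, for every $f\in L^2(B_1)$ the functions $G^n_0f$ converge weakly in $H^1_0(B_1)$ to $(-\Delta+\mu)^{-1}f$, with Dirichlet conditions on $\partial B_1$. By self-adjointness and Rellich's theorem, the convergence holds in operator norm on $L^2(B_1)$. Hence
\begin{equation}\label{hom}
\lambda_1(\Omega_n)\to\mu+\pi^2,\qquad G^n_\lambda\to T:=(-\Delta-\pi^2+\delta)^{-1}\ \text{ in norm}.
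\end{equation}
In particular $\lambda<\lambda_1(\Omega_n)$ for large $n$. Let $e$ be the first eigenfunction of $\Omega_n$, with $|e|_2=1$. Then $q(e)=\delta+o(1)$, and $D(e)\ge|e|_6^{12}/\|e\|^2\ge c/\mu$ by Lemma \ref{basic}. So $q(e)^5/D(e)\le C\mu^{-2/3}$, and \eqref{crit} holds if $\mu$, and then $n$, are large.

We now estimate the Robin functions. Let $\Gamma_\mu(x)=e^{-\sqrt\mu|x|}\Gamma(x)$. The function $G_0^n(x,y)-\Gamma(x-y)$ is subharmonic in $\R^3$ in each variable, so it does not exceed its average over $B_r(x)\times B_r(y)$. The kernel of the limit of $G^n_0$ is at most $\Gamma_\mu(x-y)$. Hence, for fixed $r$, this average is at most the corresponding average of $\Gamma_\mu-\Gamma$ plus $o(1)$, uniformly in $x,y$. Since $\Gamma_\mu-\Gamma$ is uniformly continuous and $r$ is arbitrary, we get, uniformly in $\Omega_n$,
\begin{equation}\label{yuk}
G^n_0(x,y)\le\Gamma_\mu(x-y)+o(1),\qquad m_0(x)\le-\frac{\sqrt\mu}{4\pi}+o(1).
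\end{equation}
With $g=G_0^n(x,\cdot)$, the resolvent identity $G_\nu=G_0+\nu G_0^2+\nu^2G_0G_\nu G_0$ gives
\[
m_\lambda(x)=m_0(x)+\lambda|g|_2^2+\lambda^2\langle g,G^n_\lambda g\rangle .
\]
The same identity in $B_1$ shows that the kernel of $T$ is at most $\Gamma(x-y)+C/\delta$. Moreover, in $\R^3$,
\[
|\Gamma_\mu|_1=\frac1\mu,\qquad|\Gamma_\mu|_2^2=\frac1{8\pi\sqrt\mu},\qquad\langle\Gamma_\mu,\Gamma*\Gamma_\mu\rangle=\frac1{8\pi\mu^{3/2}}.
\]
Using \eqref{hom}, \eqref{yuk}, the positivity of the kernel $G^n_\lambda$ and $|\lambda-\mu|\le\pi^2$, we find
\[
m_\lambda(x)\le-\frac{\sqrt\mu}{4\pi}+\frac\lambda{8\pi\sqrt\mu}+\frac{\lambda^2}{8\pi\mu^{3/2}}+\frac{C\lambda^2}{\delta\mu^2}+o(1)\le C\mu^{1/3}+o(1).
\]
Thus $\sup_{\Omega_n}(5m_\lambda+m_0)\le C\mu^{1/3}-\sqrt\mu/(4\pi)+o(1)$, which is negative if $\mu$, and then $n$, are large.
\end{proof}

\section{The dimensions $N\ge3$: uniqueness in the ball}\label{S4}

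Let $\Omega=B_1\subset\R^N$, $\lambda>0$, and let $(u,\phi)$ be a positive solution. Both functions are radial and strictly superharmonic, so $u',\phi'<0$ on $]0,1]$.

\begin{lemma}\label{omega}
The function $\omega=1/(\phi u^{p-2})$ is increasing on $[0,1[$.
\end{lemma}

\begin{proof}
Let $t=u/\phi>1$. Since $\omega=tu^{1-p}$, it suffices to show that $W=r^{N-1}(u'\phi-u\phi')$ is nonnegative. We have $W(0)=W(1)=0$ and
\[
W'=r^{N-1}u\phi\,\big[u^{p-1}(t-t^{-1})-\lambda\big].
\]
On a component of $\{W<0\}$ the function $t$ is decreasing, and so is the bracket. There $W'$ cannot pass from negative to positive values. This is impossible, because $W$ vanishes at both ends of the component.
\end{proof}

\subsection{The linearized problem}
For a constant $\tau\ge0$ consider
\begin{equation}\label{lin}
\begin{cases}
-\Delta h=\lambda h+(p-1)\phi u^{p-2}h+u^{p-1}\psi+\tau u,\\
-\Delta\psi=pu^{p-1}h
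\end{cases}\qquad\text{in }B_1 .
\end{equation}

\begin{proposition}\label{nondeg}
Let $h,\psi\in C^1(\overline{B_1})$ be radial, vanish on $\partial B_1$ and solve \eqref{lin}. If $\tau=0$, then $h=\psi=0$. If $\tau>0$, then $h(0)<0$.
\end{proposition}

For the proof we use the variable
\[
s=\int_0^rt^{N-1}\phi(t)u(t)^p\,dt\in[0,L],
\]
where $L$ corresponds to $r=1$, and we denote $d/ds$ by a dot. Put
\[
\alpha=\frac1{r^{2N-2}\phi u^{p+2}},\qquad\beta=\frac1{r^{2N-2}\phi^3u^p},\qquad\ell(s)=s(L-s).
\]
Since $\phi<u$ and $\ell\le Cr^N(1-r)^{p+2}$, we have
\begin{equation}\label{ab}
0<\alpha<\beta,\qquad\int_0^L\ell\beta\,ds=\int_0^1\frac{\ell}{r^{N-1}\phi^2}\,dr<\infty .
\end{equation}
With any radial solution of \eqref{lin}, whatever its boundary values, we associate
\[
A=\frac hu,\qquad B=\frac\psi\phi,\qquad P=r^{N-1}(h'u-hu'),\qquad Q=r^{N-1}(\psi'\phi-\psi\phi').
\]
From $P'=r^{N-1}(u\Delta h-h\Delta u)$ and the analogous formula for $Q'$ we get
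\begin{equation}\label{first}
\dot A=\alpha P,\qquad\dot B=\beta Q,\qquad-\dot P=(p-2)A+B+\tau\omega,\qquad-\dot Q=pA-B.
\end{equation}
Differentiating once more,
\begin{equation}\label{second}
\begin{aligned}
\cL_1(P,Q)&:=-\ddot P-(p-2)\alpha P-\beta Q=\tau\dot\omega,\\
\cL_2(P,Q)&:=-\ddot Q-p\alpha P+\beta Q=0.
\end{aligned}
\end{equation}
This system is cooperative. Its coefficients are singular at the endpoints, so we record a suitable form of the Hopf lemma.

\begin{lemma}\label{hopf}
Let $V\ge0$ be continuous on $]0,L[$ with $\int_0^L\ell V<\infty$. If $X\in C([0,L])\cap C^2(]0,L[)$ satisfies $-\ddot X+VX>0$ and $X(0),X(L)\ge0$, then $X\ge c\ell$ for some $c>0$.
\end{lemma}

\begin{proof}
The function $X$ cannot have a nonpositive interior minimum, so $X>0$ in $]0,L[$. Let $\zeta(s)=s+2\int_0^s(s-t)tV(t)\,dt$. On a small interval $[0,s_0]$ we have $s\le\zeta\le2s$, hence $-\ddot\zeta+V\zeta\le0$. By comparison, $X\ge X(s_0)\zeta/\zeta(s_0)$ there. The endpoint $L$ is treated in the same way.
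\end{proof}

The main step is the construction of a positive supersolution.

\begin{lemma}\label{super}
There are $\bar P,\bar Q\in C([0,L])\cap C^2(]0,L[)$ such that $\bar P,\bar Q\ge c\ell$ and
\[
\cL_1(\bar P,\bar Q)>0,\qquad\cL_2(\bar P,\bar Q)=0\qquad\text{in }]0,L[.
\]
\end{lemma}

\begin{proof}
By scaling, $h_0=ru'+\frac{N-2}2u$ and $\psi_0=r\phi'+\frac{N-2}2\phi$ solve \eqref{lin} with $\tau=2\lambda$. Denote the associated functions $(A,B,P,Q)$ by $(a,b,-P_0,-Q_0)$. Then $P_0$ and $Q_0$ are continuous on $[0,L]$ and vanish at $0$, and $Q_0(L)=\phi'(1)^2>0$.

Let $y=r^N\phi u^p$, which vanishes at both endpoints. Since $(p+1)\frac{N-2}2=N$, we have $\dot y=pa+b$. By \eqref{first}, $p\dot P_0+\dot Q_0=(p-1)\dot y+2p\lambda\omega$. This gives the Pohozaev identity
\[
pP_0+Q_0=(p-1)y+J,\qquad J(s)=2p\lambda\int_0^s\omega>0.
\]
We use it to eliminate $P_0$ from $-\ddot Q_0=p\alpha P_0-\beta Q_0$ and $-\ddot y=p\alpha P_0+\beta Q_0$:
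\begin{align}
-\ddot Q_0+(\alpha+\beta)Q_0&=(p-1)\alpha y+\alpha J,\label{Q0}\\
-\ddot y&=(p-1)\alpha y+\alpha J+(\beta-\alpha)Q_0.\label{y}
\end{align}
By \eqref{Q0} and Lemma \ref{hopf}, $Q_0\ge0$. Then \eqref{y} and \eqref{ab} give $-\ddot y+(\alpha+\beta)y\ge(p+1)\alpha y$. Thus $Q_0$ and $\frac{p-1}{p+1}y$ are nonnegative supersolutions of the equation
\begin{equation}\label{Qbar}
-\ddot{\bar Q}+(\alpha+\beta)\bar Q=(p-1)\alpha y .
\end{equation}
Solve \eqref{Qbar} on $[\frac1n,L-\frac1n]$ with zero boundary values and let $n\to\infty$. We obtain a solution on $]0,L[$ with
\[
0\le\bar Q\le\min\Big\{Q_0,\frac{p-1}{p+1}\,y\Big\}.
\]
It vanishes continuously at the endpoints, and $\bar Q\ge c\ell$ by Lemma \ref{hopf}. Define $\bar P$ by
\[
p\bar P+\bar Q=(p-1)y .
\]
Then $\bar P\ge\frac{p-1}{p+1}y\ge\bar Q$, and \eqref{Qbar} says that $\cL_2(\bar P,\bar Q)=0$. Finally, by \eqref{y},
\begin{align*}
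p\,\cL_1(\bar P,\bar Q)=(p\cL_1+\cL_2)(\bar P,\bar Q)
&=(p-1)\big[-\ddot y-p\alpha\bar P-\beta\bar Q\big]\\
&=(p-1)\big[\alpha J+(\beta-\alpha)(Q_0-\bar Q)\big]>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
By the boundary conditions, $A$ and $B$ are continuous on $[0,L]$, and $P$ and $Q$ vanish at both endpoints. Since $\tau\omega$ is nonnegative and is bounded near $0$, integrating \eqref{first} from the endpoints gives $P,Q\ge-C\ell$. Hence there is a least $\theta\ge0$ such that
\[
X=P+\theta\bar P\ge0,\qquad Z=Q+\theta\bar Q\ge0 .
\]
Suppose $\theta>0$. By \eqref{second} and Lemmas \ref{omega} and \ref{super},
\[
-\ddot X+\alpha X>(p-1)\alpha X+\beta Z\ge0,\qquad-\ddot Z+\beta Z=p\alpha X.
\]
Lemma \ref{hopf} gives first $X\ge c\ell$ and then $Z\ge c\ell$. So $X+\delta P\ge0$ and $Z+\delta Q\ge0$ for some $\delta>0$. This means that $\theta$ can be replaced by $\theta/(1+\delta)$, a contradiction. Therefore $P,Q\ge0$.

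If $\tau=0$, the same holds for $(-h,-\psi)$. Hence $P=Q=0$, and \eqref{first} gives $A=B=0$. If $\tau>0$, adding the last two equations in \eqref{first} and integrating yields
\[
(2p-2)\int_0^LA\,ds=-\tau\int_0^L\omega\,ds<0 .
\]
As $\dot A=\alpha P\ge0$, we conclude that $A(0)<0$.
\end{proof}

\subsection{A uniqueness result}

\begin{proof}[Proof of (ii) of Theorem \ref{Th1}]
Let $\mathcal X$ be the space of radial functions in $C^1(\overline{B_1})$ vanishing on $\partial B_1$. Let $\mathcal C\subset\mathcal X$ be the open cone of those with $u>0$ in $B_1$ and $u'(1)<0$. The bounded linear map $u\mapsto u/(1-r)$ sends $\mathcal C$ to strictly positive functions in $C([0,1])$. Hence $u\mapsto u^t$ is smooth from $\mathcal C$ to $C([0,1])$ for every $t>0$, and
\[
\mathcal F(\lambda,u)=u-(-\Delta)^{-1}(\lambda u+\phi_uu^{p-1})
\]
is smooth from $\R\times\mathcal C$ to $\mathcal X$. Its zeros are the positive solutions. At a zero, $\partial_u\mathcal F$ is a compact perturbation of the identity, and it is injective by Proposition \ref{nondeg}. So every positive solution is radially nondegenerate and lies on a locally unique smooth branch $\lambda\mapsto u_\lambda$. Two branches that meet coincide on their common interval.

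The derivative of $(u_\lambda,\phi_{u_\lambda})$ with respect to $\lambda$ solves \eqref{lin} with $\tau=1$. Hence $|u_\lambda|_\infty=u_\lambda(0)$ is strictly decreasing. Continue a given solution to the right, on a maximal interval $[\lambda_0,\bar\lambda[$, where $\bar\lambda\le\lambda_1$. This branch is bounded in $L^\infty$, hence precompact in $\mathcal X$. A nonzero limit point as $\lambda\to\bar\lambda$ would be a solution in $\mathcal C$, and the branch could be continued. Therefore $u_\lambda\to0$.

Now $v=u_\lambda/u_\lambda(0)$ and $\theta=u_\lambda(0)^{2p-2}$ satisfy
\begin{equation}\label{bif}
v=(-\Delta)^{-1}(\lambda v+\theta\phi_vv^{p-1}),\qquad v(0)=1 .
\end{equation}
Letting $\lambda\to\bar\lambda$, we see that $\bar\lambda=\lambda_1$ and $v\to e_1$ in $\mathcal X$, where $e_1$ is the first eigenfunction with $e_1(0)=1$. The linearization of \eqref{bif} in $(v,\theta)$ at $(e_1,0)$, $\lambda=\lambda_1$, is Fredholm of index zero. An element $(h,t)$ of its kernel satisfies
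\[
-\Delta h-\lambda_1h=t\phi_{e_1}e_1^{p-1},\qquad h(0)=0 .
\]
Testing with $e_1$ gives $t=0$, and then $h=0$. Thus \eqref{bif} has only one solution near $(e_1,0)$ for each $\lambda$ near $\lambda_1$. Any two branches therefore coincide near $\lambda_1$, and hence everywhere. This proves uniqueness.

The unique solution is the ground state given by Section \ref{S3} or by Proposition \ref{known}. Finally, if $u_\lambda(0)$ stayed bounded as $\lambda\downarrow\lambda_*$, we would obtain a positive solution for $\lambda=\lambda_*$, contrary to (i).
\end{proof}

\section{The dimensions $N=4,5$: the resonance case}\label{S5}

\subsection{The geometrical properties}
Let $\lambda\in\sigma(-\Delta)$. Let $H^-$ be the span of the eigenfunctions with eigenvalue less than $\lambda$, and put $Y=H^-\oplus E$. We write $w=w_-+w_0$ for the corresponding decomposition of $w\in Y$. Then $q(w)\le-c\|w_-\|^2$, so $I\le0$ on $Y$. Since $q$ is coercive on $Y^\perp$, there is $\rho>0$ such that
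\[
\inf_\Sigma I>0,\qquad\Sigma=\{u\in Y^\perp:\|u\|=\rho\}.
\]
As $\lambda\ge\lambda_1$, every nontrivial solution changes sign. So it is enough to find a nonzero critical point of $I$.

We control the interaction with $Y$ by convexity, as was done for \eqref{BN} in \cite{SWW}.

\begin{lemma}\label{split}
There are $c,d_0>0$ with the following property. Let $j\in\{1,2\}$ and let $v_1,\dots,v_j\in H^1_0(\Omega)$ be supported in disjoint balls of radius at most $d_0$ contained in $\Omega$. Then, for all $w\in Y$,
\[
I\Big(w+\sum_iv_i\Big)\le\sum_i\big(I(v_i)+I'(v_i)[w]\big)-c\|w_-\|^2-c\|w\|^{2p}.
\]
\end{lemma}

\begin{proof}
Call the balls $O_i$ and let $O_0=\Omega\setminus\bigcup_{i\ge1}O_i$. Since $Y$ is finite dimensional and $D$ is continuous on $L^{2^*}$, we have $D(w\mathbf 1_{O_0})\ge c\|w\|^{2p}$ if $d_0$ is small. By (i) of Lemma \ref{basic},
\[
D\Big(w+\sum_iv_i\Big)\ge D(w\mathbf 1_{O_0})+\sum_iD(v_i+w\mathbf 1_{O_i})\ge c\|w\|^{2p}+\sum_i\big(D(v_i)+D'(v_i)[w]\big).
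\]
It remains to expand the quadratic form $q$.
\end{proof}

Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$. For $B_d(x)\subset\Omega$ and $4\e\le d\le d_0$ let
\[
u=u_{\e,x}=\chi\Big(\frac{\cdot-x}d\Big)U_\e(\cdot-x).
\]
By the estimates of \cite{BN} and scaling, $\|u\|^2$ and $|u|_{2^*}^{2^*}$ both equal $S^{N/2}+O((\e/d)^{N-2})$. Moreover $|u|_2^2\ge c\e^2\Lambda$, where $\Lambda=1$ if $N=5$ and $\Lambda=\log(d/\e)$ if $N=4$. Using (ii) of Lemma \ref{basic} with $\psi=u$, we get for $t\ge0$
\begin{equation}\label{one}
I(tu)\le\Phi(t)+C(1+t^{2p})\Big(\frac\e d\Big)^{N-2}-ct^2\e^2\Lambda,\qquad\Phi(t)=S^{\frac N2}\Big(\frac{t^2}2-\frac{t^{2p}}{2p}\Big).
\end{equation}
Note that $\Phi(t)\le c_\infty-c(t-1)^2$ for $t\ge0$.

By the maximum principle, $\phi_u\le U_\e(\cdot-x)$. Hence $|u|_1$ and $\int\phi_uu^{p-1}$ are $O(\e^{(N-2)/2})$. For $w\in Y$,
\begin{equation}\label{der}
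I'(tu)[w]=t\int_\Omega u\,(-\Delta w-\lambda w)-t^{2p-1}\int_\Omega\phi_uu^{p-1}w,
\end{equation}
and therefore
\begin{equation}\label{derb}
|I'(tu)[w]|\le C(1+t^{2p-1})\,\e^{\frac{N-2}2}\sup_{B_d(x)}(|w|+|\Delta w|).
\end{equation}

\subsection{Sign changing solutions for $N=5$}

\begin{proof}[Proof of (i) of Theorem \ref{Th3}]
Here $2p=14/3$. Take $d=\e^{1/4}$, a point $x\in\Omega$ at distance $d$ from $\partial\Omega$, and $u=u_{\e,x}$. For $w\in Y$, both $w$ and $\Delta w$ are smooth and vanish on $\partial\Omega$. So the supremum in \eqref{derb} is at most $Cd\|w\|$. By Young's inequality, with $c$ as in Lemma \ref{split},
\[
|I'(tu)[w]|\le C(1+t^{2p-1})\e^{7/4}\|w\|\le\frac c2\|w\|^{2p}+C(1+t^{2p})\e^{49/22}.
\]
Both $\e^{49/22}$ and $(\e/d)^3=\e^{9/4}$ are $o(\e^2)$. Hence Lemma \ref{split} and \eqref{one} give
\[
I(w+tu)\le\Phi(t)-ct^2\e^2+(1+t^{2p})\,o(\e^2)-c\|w\|^{2p}\qquad(w\in Y,\ t\ge0).
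\]
For small $\e$ the right-hand side has supremum less than $c_\infty$, and it tends to $-\infty$ as $t+\|w\|\to\infty$. In particular $u\notin Y$. The Linking Theorem (see \cite[Chapter 2]{Wi}) gives a PS sequence at a level in $]0,c_\infty[$, and Lemma \ref{PS} gives a nonzero critical point.
\end{proof}

\subsection{Sign changing solutions for $N=4$}
Condition \eqref{par} lets us choose two test functions of opposite sign whose interactions with $E$ cancel to leading order.

\begin{lemma}\label{loop}
Let $N=4$ and assume \eqref{par}. There is an odd continuous map $h:Y\times\R^2\to H^1_0(\Omega)$ such that $\sup I\circ h<2c_\infty$ and $I(h(z))\to-\infty$ as $|z|\to\infty$.
\end{lemma}

\begin{proof}
Join $x_2$ to $x_1$ by a path in $\Omega$. Fix $d\le d_0$ smaller than $|x_1-x_2|/2$ and than the distance of the path from $\partial\Omega$. For $u=u_{\e,x}$ put $M(u)=\int\phi_uu^2$. This depends continuously on $\e$, and
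\[
c\e\le D(u)/|u|_\infty\le M(u)\le C\e .
\]
So for small $\e$ we can choose $\e'$ comparable to $\e$ such that $u_1=u_{\e,x_1}$ and $u_2=u_{\e',x_2}$ satisfy $M(u_2)=\kappa M(u_1)$.

Let $t_1,t_2\ge0$ and $w\in Y$. By Lemma \ref{split}, \eqref{one} and \eqref{derb},
\begin{equation}\label{crude}
I(w+t_1u_1-t_2u_2)\le\Phi(t_1)+\Phi(t_2)-c\|w\|^6+C\e(1+t_1^6+t_2^6).
\end{equation}
For small $\e$ this is at most $2c_\infty-c$ outside the region $\{t_1,t_2\in[\frac12,2],\ \|w\|\le1\}$.

Inside this region we need a finer estimate. Since $\int_{\R^4}|x|U_\e^3=C\e^2$, we have
\[
\int_\Omega\phi_{u_i}u_i^2w_0=M(u_i)w_0(x_i)+O(\e^2).
\]
Thus, by \eqref{der} and \eqref{par},
\[
I'(t_1u_1)[w_0]+I'(-t_2u_2)[w_0]=(t_2^5-t_1^5)M(u_2)w_0(x_2)+O(\e^2)\le C\e|t_1-t_2|+C\e^2 .
\]
Estimating the contribution of $w_-$ by \eqref{derb}, we obtain for small $\e$
\begin{align*}
I(w+t_1u_1-t_2u_2)&\le2c_\infty-c\e^2|\log\e|+C\e^2+\big(C\e\|w_-\|-c\|w_-\|^2\big)\\
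&\qquad+\big(C\e|t_1-t_2|-c(t_1-1)^2-c(t_2-1)^2\big)\\
&\le2c_\infty-c\e^2|\log\e|+C\e^2<2c_\infty .
\end{align*}

Now go from $u_1$ to $-u_2$ along a segment. Then go from $-u_2$ to $-u_1$ through functions $-u_{\tilde\e,x}$, with $x$ moving along the chosen path and $\tilde\e$ moving from $\e'$ to $\e$. On this second arc we have, as in \eqref{crude},
\[
I(w-tu_{\tilde\e,x})\le\Phi(t)-c\|w\|^6+C\e(1+t^6)\le c_\infty+C\e\qquad(t\ge0).
\]
The two arcs and their negatives form an odd loop $\gamma:\mathbb S^1\to H^1_0(\Omega)$. Since $I$ is even, the map $h(w,t\xi)=w+t\gamma(\xi)$, for $t\ge0$ and $\xi\in\mathbb S^1$, has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3} completed]
Assume \eqref{par} and suppose that $0$ is the only critical point of $I$. We use a pseudo-index in the sense of Benci \cite{Be}. Let $\mathcal H$ be the set of odd continuous maps of $H^1_0(\Omega)$ into itself which are the identity on $\{I\le0\}$. For $j=1,2$, let $\mathcal A_j$ be the family of compact symmetric sets $A$ such that $A\cap\eta^{-1}(\Sigma)$ has Krasnoselskii genus at least $j$ for all $\eta\in\mathcal H$. These families are invariant under $\mathcal H$. Put
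\[
c_j=\inf_{A\in\mathcal A_j}\max_AI .
\]

Let $h$ be as in Lemma \ref{loop}. Take an open ball $\mathcal B\subset Y\times\R^2$ centered at $0$, so large that $I\circ h<\inf_{\|u\|\le\rho}I(u)$ on $\partial\mathcal B$. We claim that $h(\overline{\mathcal B})\in\mathcal A_2$. Indeed, for $\eta\in\mathcal H$ we have $\eta\circ h=h$ and $\|h\|>\rho$ on $\partial\mathcal B$. So
\[
O=\{z\in\mathcal B:\|\eta(h(z))\|<\rho\}
\]
is a bounded symmetric neighborhood of $0$, and $\|\eta\circ h\|=\rho$ on $\partial O$. The set $\partial O$ has genus $\dim Y+2$. Hence its subset where the $Y$-component of $\eta\circ h$ vanishes has genus at least $2$. The odd map $h$ sends this subset into $h(\overline{\mathcal B})\cap\eta^{-1}(\Sigma)$, which proves the claim.

It follows that $0<\inf_\Sigma I\le c_1\le c_2<2c_\infty$. By the equivariant quantitative deformation lemma \cite[Lemma 3.1]{Wi}, there are PS sequences at both levels. Lemma \ref{PS4} then gives $c_1=c_2=c_\infty$.

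Let $T=\{u:|u^+|_4=|u^-|_4\}$, the zero set of an odd Lipschitz function. By Lemma \ref{PS4}, $\|I'(u)\|$ is bounded away from zero when $\operatorname{dist}(u,T)$ and $|I(u)-c_\infty|$ are small. The same deformation lemma gives $\delta>0$ and $\eta\in\mathcal H$ with
\[
\eta\big(T\cap\{I\le c_\infty+\delta\}\big)\subset\{I\le c_\infty-\delta\}.
\]
Choose $A\in\mathcal A_2$ with $\max_AI\le c_\infty+\delta$. An odd continuous real function vanishes somewhere on every set of genus at least $2$, so $A\cap T\in\mathcal A_1$. Then $\eta(A\cap T)\in\mathcal A_1$ and $c_1\le c_\infty-\delta$, a contradiction. This proves (ii).

It remains to verify \eqref{par} in the two cases stated. Suppose $m=\dim E\le4$, and let the components of $\mathbf e:\Omega\to\R^m$ form a basis of $E$. The map $\mathbf e/|\mathbf e|$ is continuous from a nonempty open subset of $\R^4$ to a sphere of dimension at most three. By invariance of domain it is not injective, which gives \eqref{par}.

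If $\Omega=B_1\subset\R^4$, then $E$ is spanned by the functions $r^{-1}J_{l+1}(\sqrt\lambda\,r)\mathcal Y(x/r)$, where $J_{l+1}(\sqrt\lambda)=0$ and $\mathcal Y$ is a spherical harmonic of degree $l$. By Siegel's theorem \cite[\S15.28]{Wa}, Bessel functions of different nonnegative integer orders have no common positive zero, so only one $l$ occurs. Hence \eqref{par} holds for any two points of a ray from the origin at which the radial factor is positive.
\end{proof}

\end{document}
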